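\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\mt}{\tilde m_1}
\newcommand{\TR}{T_{RH}}
\newcommand{\BR}{{\rm BR}}

\begin{document}
\title{LOWER BOUNDS ON LEPTON FLAVOUR VIOLATION\\ FROM DIRECT LEPTOGENESIS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the supersymmetric seesaw model in which the lightest singlet
sneutrino reheats the Universe to a temperature $\TR$ below its mass $M_1$.
We prove that this implies a lower bound on slepton flavour violation which
no cancellation among the seesaw parameters can evade. The bound extends to
the full one-loop running and is optimal for $\TR\ll M_1$. At leading
logarithmic order, flavour violation can be absent only if the washout mass
exceeds 5~meV, and we construct a model without it at 8.5~meV.
\end{abstract}

\section{Introduction}

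The singlet neutrinos of the seesaw model can generate the baryon asymmetry
through leptogenesis~\cite{fy}. With supersymmetry, their Yukawa couplings
also renormalize the slepton masses and induce lepton flavour violating (LFV)
decays~\cite{bm,hisano}. In general the second effect can be switched off,
because any light neutrino mass matrix is compatible with flavour-diagonal
slepton masses~\cite{di1}. More can be said if the lightest singlet sneutrino
is the inflaton~\cite{msyy} and its decays produce the asymmetry
directly~\cite{hmy}. For this case Ellis, Raidal and
Yanagida~\cite{ery,raidal} found in a random scan that $\BR(\mu\to e\gamma)$
and $\BR(\tau\to\mu\gamma)$ fall in narrow bands. The scan also contained
outlying points, and it did not determine how small the rates can be.

Later work clarified parts of this question. Chankowski et al.~\cite{cepr}
studied the limit in which the inflaton decouples from the seesaw, and found
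deep minima of $\mu\to e\gamma$. Ibarra~\cite{ibarra} showed that with two
singlets the leading-logarithmic slepton mass correction has a known null
vector, and reconstructed the heavy masses from it. With three singlets,
Ibarra and Simonetto~\cite{is1,is2} derived lower bounds on
$\mu\to e\gamma$ and related them to thermal leptogenesis. These are the
closest results known to us. They assume the absence of cancellations and, in
Ref.~\cite{is2}, hierarchical Yukawa eigenvalues.

Our aim is a bound which needs neither assumption. We show that (i) a low
reheating temperature aligns one lepton doublet with the lightest neutrino,
within an explicit angle, and (ii) a matrix of leading-logarithmic form
bounds the solution of the one-loop renormalization group equations from
below. These two facts give (iii) a lower bound on LFV for all seesaw
parameters, Eq.~(\ref{main}), which is our main result. We then (iv) find the
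exact allowed range for $\TR\ll M_1$, and (v) locate the reheating
temperature above which LFV can disappear. The quadratic potential of
Refs.~\cite{ery,raidal} is now excluded~\cite{bk}, and flatter sneutrino
potentials have been constructed~\cite{flat}. Our argument uses only the
decay of the sneutrino and applies to them as well.

\section{Reheating and Leptogenesis in the Direct Regime}

We take $W=N_iY_{i\alpha}L_\alpha H_u+\frac12M_iN_i^2$ with three singlets,
$M_1<M_2\le M_3$, and $v\equiv\langle H_u\rangle\simeq174$~GeV. Let $z_i$ be
the row of $Y$ which belongs to $N_i$, and define the column vectors
$x_i=v z_i^\dagger/\sqrt{M_i}$. Up to a sign, the complex conjugate of the
light neutrino mass matrix is
\begin{equation}
m=\sum_i x_ix_i^T=\sum_k m_k\,u_ku_k^T ,
\label{seesaw}
\end{equation}
where $u_k$ are the columns of the mixing matrix $U$, including Majorana
phases. Section~3 defines $z_i$ in the presence of running so that
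Eq.~(\ref{seesaw}) remains true. We always order $m_1\le m_2\le m_3$. For
inverted ordering our states $1,2,3$ are thus those usually called $3,1,2$.
A bar denotes complex conjugation, $\|\cdot\|$ is the operator norm, and
$X\succeq X'$ means that $X-X'$ is positive semidefinite.

For numerical statements we use, for both orderings, the rounded
normal-ordering best fit of Ref.~\cite{nufit}: $s_{12}^2=0.308$,
$s_{13}^2=0.0222$, $s_{23}^2=0.47$, with smallest and largest mass-squared
splittings $7.5\times10^{-5}$~eV$^2$ and $2.5\times10^{-3}$~eV$^2$. The
lightest mass, the Dirac phase $\delta$ and the Majorana phases are free.

The width of the sneutrino is $\Gamma=\mt M_1^2/(4\pi v^2)$, where
$\mt=|x_1|^2$ is the washout mass. The usual definition
$\TR=(90/\pi^2g_*)^{1/4}\sqrt{\Gamma M_P}$ gives
\begin{equation}
\mt=m_*\left(\frac{\TR}{M_1}\right)^2,\qquad
m_*=\frac{4\pi v^2}{M_P}\sqrt{\frac{\pi^2g_*}{90}}\simeq0.8~{\rm meV},
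\label{trh}
\end{equation}
for $g_*=228.75$ and $M_P=2.4\times10^{18}$~GeV. Direct leptogenesis,
$\TR<M_1$, therefore requires $\mt<m_*$. Additional decay channels would only
lower $\mt$ at given $\TR$. This is the only cosmological input to our bounds.

Small $\mt$ constrains the couplings of the two {\it heavier} singlets. Let
$n$ be a unit vector orthogonal to $x_2$ and $x_3$, with its phase chosen so
that $c=x_1^\dagger n\ge0$. Eq.~(\ref{seesaw}) gives $m\bar n=c\,x_1$ and
$n^\dagger m\bar n=c^2$, so that $|m\bar n|^2=\mt\,n^\dagger m\bar n$. In
terms of $p_k=|u_k^\dagger n|^2$ we have $|m\bar n|^2=\sum_kp_km_k^2$ and
$|n^\dagger m\bar n|\le\sum_kp_km_k$. Hence
\begin{equation}
\sum_kp_k\,m_k(m_k-\mt)\le0 .
\label{moment}
\end{equation}
This contains the known inequality $m_1\le\mt$~\cite{fhy}. For $\mt<m_2$ it
also gives
\[
(1-p_1)\,m_2(m_2-\mt)\le p_1m_1(\mt-m_1)\le p_1\mt^2/4 ,
\]
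that is, $(1-p_1)(2m_2-\mt)^2\le\mt^2$. We conclude that
\begin{equation}
\arccos|u_1^\dagger n|\le\psi\equiv\arcsin\frac{\mt}{2m_2-\mt}.
\label{angle}
\end{equation}
The angle between complex rays obeys the triangle inequality, so
\begin{equation}
\big|\,|n_\alpha|-|U_{\alpha1}|\,\big|\le\psi,\qquad \alpha=e,\mu,\tau .
\label{comp}
\end{equation}
Throughout the direct regime $\psi<0.049$ for normal ordering and
$\psi<0.0083$ for inverted ordering. Exact alignment is familiar from the
two-singlet model~\cite{ibarra}, and approximate alignment appears as a
special case in Ref.~\cite{is2}. Eq.~(\ref{angle}) holds however large
$x_2$ and $x_3$ are.

One might expect the observed size of the asymmetry to restrict $x_2$ and
$x_3$ further. At low $\TR$ it does not. Take any $x_2,x_3$ which fit the
oscillation data by themselves, and add $x_1=\sqrt{\mt}\,\hat x$ with an
arbitrary unit vector $\hat x$. This changes $m$ by $\mt$ in norm, which is
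at most $2\times10^{-10}$~eV for $\TR\le10^{10}$~GeV and
$M_1=2\times10^{13}$~GeV. Away from resonance, and neglecting running, the
one-loop CP asymmetry~\cite{crv} is
\begin{equation}
\epsilon_1=-\frac{3M_1}{8\pi v^2}\,
{\rm Im}\big(\hat x^\dagger F\bar{\hat x}\big),\quad
F=\sum_{j=2,3}\xi_jx_jx_j^T,\quad
\xi_j=\frac{r_j}{3}\left[\frac{2}{r_j-1}+\ln\Big(1+\frac1{r_j}\Big)\right],
\end{equation}
with $r_j=M_j^2/M_1^2$. Since $2r/(r-1)>2+2/r$ and $r\ln(1+1/r)>1-1/(2r)$,
we have $\xi_j>1$. The two nonzero singular values of $F$ have product
$\xi_2\xi_3m_2m_3$, so $\|F\|\ge\sqrt{m_2m_3}$. As $\hat x$ varies,
${\rm Im}(\hat x^\dagger F\bar{\hat x})$ covers $[-\|F\|,\|F\|]$. Now use
$Y_L=\frac34\epsilon_1\TR/M_1$~\cite{hmy} and $Y_B=-\frac{8}{23}Y_L$. Every
value $|Y_B|\le9\,\TR\sqrt{m_2m_3}/(92\pi v^2)$ is attainable, and this
includes the observed $8.7\times10^{-11}$ if
\begin{equation}
\TR\ge4.1\times10^6~{\rm GeV}.
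\label{enough}
\end{equation}
For strongly hierarchical singlets this freedom was noted in Ref.~\cite{cepr}.

\section{Leptogenesis Bounds on Lepton Flavour Violation}

We assume universal soft terms $m_0^2$ and $A_0$ at a scale $M_X\ge eM_3$,
and take $M_X=2\times10^{16}$~GeV in examples. We use one-loop running and
remove each singlet at its own mass by tree-level matching. The charged
lepton Yukawa couplings define the flavour basis at low energy but are
neglected in the running; for $\tan\beta=10$ their expansion parameter
$y_\tau^2\ln(M_X/{\rm TeV})/16\pi^2$ is about $2\times10^{-3}$. We do not
expand the solution in $Y$.

Let a prime denote $d/dt$, where $t=\ln Q/16\pi^2$, and let $H=Y^\dagger Y$.
Between thresholds the equations are~\cite{hisano,ci,akl}
\begin{align}
Y'&=Y(3H+h), \qquad\qquad \kappa'=H^T\kappa+\kappa H+2h\kappa,\nonumber\\
A'&=A(5H+h)+Y(4Y^\dagger A+h_A),\label{rge}\\
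(m_L^2)'&=\{m_L^2,H\}+2Y^\dagger(m_N^2+m_{H_u}^2)Y+2A^\dagger A+h_0 .\nonumber
\end{align}
Here $A$ is the trilinear matrix, equal to $A_0Y$ at $M_X$, and $\kappa$ is
the dimension-five coupling generated by the singlets already removed. The
numbers $h$, $h_A$ and $h_0$ contain the gauge terms and traces. We need only
that they are flavour blind and that $h$ and $h_0$ are real.

Let $m_U^2$ solve $(m_U^2)'=h_0$ with $m_U^2(M_X)=m_0^2$, and define
\begin{equation}
\Delta=m_U^2-m_L^2,\qquad \Sigma=m_U^2+m_N^2+m_{H_u}^2 .
\end{equation}
The off-diagonal entries of $\Delta$ at low energy are the LFV mass
insertions. We have $\Delta(M_X)=0$ and
$\Delta'=\{\Delta,H\}-2Y^\dagger\Sigma Y-2A^\dagger A$.

As is customary for the running of neutrino masses~\cite{lss}, we factor out
the wave-function renormalization. Define a matrix $G$ and a number $I$ by
$G'=-HG$ and $I'=2hI$, with $G=1$ and $I=1$ at low energy, and put
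$Z=YG/\sqrt I$ and $Z_A=AG/\sqrt I$. Eqs.~(\ref{rge}) become
\begin{align}
Z'&=2YY^\dagger Z, &
(G^T\kappa G/I)'&=0,\nonumber\\
Z_A'&=4YY^\dagger Z_A+(4AY^\dagger+h_A)Z, &
(G^\dagger\Delta G)'&=-2I\,(Z^\dagger\Sigma Z+Z_A^\dagger Z_A).
\label{rge2}
\end{align}
We define $z_i$ as the row of $Z$ which is removed at $Q=M_i$, in the singlet
mass basis at that scale. There $G^T\kappa G/I$ gains the term
$z_i^Tz_i/M_i$, so Eq.~(\ref{seesaw}) holds for the low-energy mass matrix.
In Eq.~(\ref{trh}), $m_*$ is divided by the ordinary MSSM running factor
$I(M_1)$, which we set to one in numerical values. The last equation in
(\ref{rge2}) gives, at low energy,
\begin{equation}
\Delta=2\int_{Q=M_1}^{Q=M_X}I\,
\big(Z^\dagger\Sigma Z+Z_A^\dagger Z_A\big)\,dt .
\label{integral}
\end{equation}

We make one assumption on the running soft masses: the matrix $\Sigma$, which
starts from $3m_0^2$, stays positive definite down to $M_1$. Choose $\eta>0$
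such that $I\Sigma\succeq\eta$ on this interval. Between thresholds
$(Z^\dagger Z)'=4Z^\dagger YY^\dagger Z\succeq0$. On crossing $M_i$ upwards,
$Z^\dagger Z$ increases by $z_i^\dagger z_i$, and it is unchanged by
rotations of the singlet basis. Therefore
$Z^\dagger Z\succeq\sum_{M_i<Q}z_i^\dagger z_i$ at every scale $Q$, and
Eq.~(\ref{integral}) yields
\begin{equation}
\Delta\succeq\Delta_0\equiv\sum_i\lambda_i\,x_ix_i^\dagger,\qquad
\lambda_i=\frac{\eta\,M_i}{8\pi^2v^2}\ln\frac{M_X}{M_i}.
\label{lower}
\end{equation}
The weights obey $\lambda_1<\lambda_2\le\lambda_3$, because $M_3\le M_X/e$.
The leading-logarithmic (LL) approximation is $\Delta=\Delta_0$ with
$\eta=3m_0^2+|A_0|^2$. Its accuracy was studied numerically in
Ref.~\cite{ppty}; Eq.~(\ref{lower}) holds even where that accuracy is poor.

In the direction $n$ we can also bound $\Delta$ from above. Let
$\ell=\ln(M_X/M_1)/16\pi^2$, and let $y$, $a$, $\sigma$ and $I_+$ be the
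maxima of $\|Y\|$, $\|4AY^\dagger+h_A\|$, $\|\Sigma\|$ and $I$ between $M_1$
and $M_X$. Just above $M_1$ we have $|Zn|^2\le M_1\mt/v^2$. This norm is
continuous at $M_2$ and $M_3$, since $z_2n=z_3n=0$. Integrating upwards gives
$|Zn|\le z_+\equiv e^{2y^2\ell}\sqrt{M_1\mt}/v$. Next integrate $Z_An$
downwards from its value $A_0Zn$ at $M_X$. Neither the term $4YY^\dagger Z_A$
nor the removal of a row can increase its norm, so
$|Z_An|\le(|A_0|+a\ell)z_+$. Eq.~(\ref{integral}) now gives
\begin{equation}
n^\dagger\Delta n\le C\lambda_1\mt,\qquad
C=\frac{I_+\left[\sigma+(|A_0|+a\ell)^2\right]}{\eta}\,e^{4y^2\ell}.
\label{upper}
\end{equation}
For $M_1=2\times10^{13}$~GeV one has $\ell=0.044$, and the exponential equals
$1.2$ at $y=1$. Thus $C$ is of order one unless the soft terms run strongly
or $|A_0|\gg m_0$.

We now combine these results. Let $(\alpha,\beta,\gamma)$ be any permutation
of the flavours, and suppose $\mt<\min(m_2,|m_{\alpha\alpha}|)$.
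Eqs.~(\ref{lower}) and (\ref{seesaw}) imply
\begin{equation}
\Delta_{\alpha\alpha}\ge\sum_{j=2,3}\lambda_j|x_{j\alpha}|^2
\ge\lambda_2\,|m_{\alpha\alpha}-x_{1\alpha}^2|
\ge\lambda_2\,(|m_{\alpha\alpha}|-\mt).
\label{diag}
\end{equation}
Since $\Delta\succeq0$, the Cauchy--Schwarz inequality gives
$|(\Delta n)_\alpha|^2\le\Delta_{\alpha\alpha}\,n^\dagger\Delta n$. The
off-diagonal entries in row $\alpha$ must therefore nearly cancel the
diagonal one:
\[
|n_\beta\Delta_{\alpha\beta}|+|n_\gamma\Delta_{\alpha\gamma}|\ge
\Delta_{\alpha\alpha}
\left(|n_\alpha|-\sqrt{n^\dagger\Delta n/\Delta_{\alpha\alpha}}\right).
\]
Inserting Eqs.~(\ref{comp}), (\ref{upper}) and (\ref{diag}), we obtain
\begin{equation}
\boxed{\;
(|U_{\beta1}|+\psi)\,|\Delta_{\alpha\beta}|
+(|U_{\gamma1}|+\psi)\,|\Delta_{\alpha\gamma}|
\;\ge\;\lambda_2\,(|U_{\alpha1}|-\psi-\chi_\alpha)\,
(|m_{\alpha\alpha}|-\mt)\;}
\label{main}
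\end{equation}
where
\begin{equation}
\chi_\alpha=\sqrt{C\rho_\alpha},\qquad
\rho_\alpha=\frac{\lambda_1\mt}{\lambda_2(|m_{\alpha\alpha}|-\mt)} .
\end{equation}
This holds for every Casas--Ibarra matrix~\cite{ci} and every $M_3$ in the
assumed range.

At LL order one may use the smaller value $\chi_\alpha=\rho_\alpha/2$.
Indeed, $x_2^\dagger n=x_3^\dagger n=0$ then gives the identity
\[
\Delta_{\alpha\beta}n_\beta+\Delta_{\alpha\gamma}n_\gamma
=-n_\alpha\sum_{j=2,3}\lambda_j|x_{j\alpha}|^2
+\lambda_1x_{1\alpha}(\bar x_{1\beta}n_\beta+\bar x_{1\gamma}n_\gamma),
\]
and the last term has modulus at most
$\lambda_1|x_{1\alpha}|(\mt-|x_{1\alpha}|^2)^{1/2}\le\lambda_1\mt/2$.

The oscillation data keep the right-hand side of Eq.~(\ref{main}) away from
zero. For normal ordering take $\alpha=\mu$. For all $\delta$ we have
$|U_{e1}|\le0.823$, $|U_{\mu1}|\ge0.319$ and $|U_{\tau1}|\le0.471$. Moreover,
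\[
|m_{\mu\mu}|\ge m_3|U_{\mu3}|^2-m_2|U_{\mu2}|^2-m_1|U_{\mu1}|^2 ,
\]
which exceeds $19.0$~meV for $m_1\le m_*$ and $19.17$~meV for
$m_1\le m_*/100$. For inverted ordering take $\alpha=e$. Then
$(|U_{e1}|,|U_{\mu1}|,|U_{\tau1}|)=(0.149,0.678,0.720)$, and the analogous
triangle inequality gives $|m_{ee}|\ge18.2$~meV. Table~\ref{tab} lists the
resulting bounds. With full running, the normal-ordering bound remains
nontrivial up to $\TR=M_1$ if $C\lambda_1/\lambda_2\le1.6$. For the masses
$M_1=2\times10^{13}$~GeV and $M_2=10^{14}$~GeV of Ref.~\cite{raidal}, this
allows $C\le6$.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc|ccc}
 & \multicolumn{3}{c|}{normal} & \multicolumn{3}{c}{inverted}\\
 & $f_1$ & $f_2$ & $f_0$/meV & $f_1$ & $f_2$ & $f_0$/meV\\ \hline
$\TR/M_1\to0$, full running & 0.83 & 0.48 & 6.1 & 0.68 & 0.72 & 2.7\\
$\TR\le M_1/10$, full running, $C\le4$ & 0.83 & 0.48 & 5.3 & 0.68 & 0.72 & 1.9\\
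$\TR\le M_1$, LL & 0.88 & 0.52 & 4.5 & 0.69 & 0.73 & 2.0
\end{tabular}
\caption{\it The bounds
$f_1|\Delta_{e\mu}|+f_2|\Delta_{\mu\tau}|\ge f_0\lambda_2$ (normal ordering)
and $f_1|\Delta_{e\mu}|+f_2|\Delta_{e\tau}|\ge f_0\lambda_2$ (inverted
ordering), valid for all phases. The second row covers the temperatures
scanned in Ref.~\cite{raidal}.}
\label{tab}
\end{table}

To estimate rates we use the single-insertion
approximation~\cite{hisano,is2},
\[
\BR(l_\alpha\to l_\beta\gamma)\simeq
\frac{\alpha_{\rm em}^3\tan^2\beta}{G_F^2\,m_S^8}\,|\Delta_{\alpha\beta}|^2\;
\BR(l_\alpha\to l_\beta\nu\bar\nu),
\]
where $m_S$ is an effective sparticle mass. For normal ordering and
$\TR\ll M_1$ the bound reads
\begin{equation}
0.83\sqrt{\BR(\mu\to e\gamma)}+1.13\sqrt{\BR(\tau\to\mu\gamma)}
\gtrsim2.1\times10^{-6}\,K,
\label{rates}
\end{equation}
\[
K=\frac{\eta}{3m_S^2}\left(\frac{1~{\rm TeV}}{m_S}\right)^2
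\frac{\tan\beta}{10}\;
\frac{M_2\ln(M_X/M_2)}{5.3\times10^{14}~{\rm GeV}} .
\]
The last factor is one for $M_2=10^{14}$~GeV. At $K=1$ the limit
$\BR(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{meg} implies
$\BR(\tau\to\mu\gamma)\gtrsim2\times10^{-12}$. This is far below the present
limit of $4.2\times10^{-8}$~\cite{belle}, so the bound does not guarantee a
signal in current experiments.

\section{The Allowed Range of Lepton Flavour Violation}

We next show how little room there is to improve these results. The models
which demonstrate this are built at LL order, by the reconstruction of
Refs.~\cite{di1,ehrs}. Let $\Delta$ be positive definite on $\mathbb C^3$,
or, if $m_1=0$, positive definite on $u_1^\perp$ with $\Delta u_1=0$. On that
space take the Takagi decomposition
$\Delta^{-1/2}m\,(\Delta^{-1/2})^T=\sum_i\lambda_i^{-1}v_iv_i^T$, with
orthonormal $v_i$. Then
\begin{equation}
x_i=\lambda_i^{-1/2}\Delta^{1/2}v_i,\qquad
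\frac1{\lambda_{\min}}=\max_w\frac{|w^\dagger m\bar w|}{w^\dagger\Delta w},
\label{recon}
\end{equation}
and these $x_i$ satisfy Eq.~(\ref{seesaw}) and $\Delta_0=\Delta$. A weight
corresponds to a mass in our range if it does not exceed the value of
$\lambda$ at $M=M_X/e$.

Consider first $\TR/M_1\to0$, so that $x_1=0$, $m_1=0$ and $n=u_1$.
Eq.~(\ref{upper}) gives $\Delta n=0$, which extends the relation of
Ref.~\cite{ibarra} to the full running. The off-diagonal entries of $\Delta$
then determine the diagonal ones. We rephase the leptons so that
$n_\alpha=|U_{\alpha1}|>0$. By Eq.~(\ref{enough}), each nonresonant model
found in this limit yields the observed baryon asymmetry after a negligible
change of $m$ and $\Delta$.

\medskip\noindent{\it Optimality of the bound.}
Eq.~(\ref{main}) reduces to
\begin{equation}
n_\beta|\Delta_{\alpha\beta}|+n_\gamma|\Delta_{\alpha\gamma}|
\ge n_\alpha\lambda_2|m_{\alpha\alpha}| .
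\label{half}
\end{equation}
For given $m$ and $\lambda_2$, {\it every} pair
$(p,q)=(|\Delta_{\alpha\beta}|,|\Delta_{\alpha\gamma}|)$ which satisfies this
strictly occurs for some $\lambda_3\ge\lambda_2$. To prove it, take $\Delta$
real with $\Delta n=0$, $\Delta_{\alpha\beta}=-p$,
$\Delta_{\alpha\gamma}=-q$ and $\Delta_{\beta\gamma}=-s$. Writing the
components of $w$ as $n_\alpha\zeta_\alpha$, we find
\[
w^\dagger\Delta w=n_\alpha n_\beta\,p\,|\zeta_\alpha-\zeta_\beta|^2
+n_\alpha n_\gamma\,q\,|\zeta_\alpha-\zeta_\gamma|^2
+n_\beta n_\gamma\,s\,|\zeta_\beta-\zeta_\gamma|^2 .
\]
On $n^\perp$ this form is singular at some $s_0\le0$ and positive definite
for $s>s_0$. The weight $\lambda_{\min}(s)$ is continuous. It tends to zero
as $s\to s_0$, since the product of the two weights is
$\det_\perp\Delta/(m_2m_3)$, with the determinant taken on $n^\perp$. As
$s\to\infty$, the ratio in Eq.~(\ref{recon}) decreases to zero on every ray
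except $\zeta_\beta=\zeta_\gamma$, where it equals
$|m_{\alpha\alpha}|/\Delta_{\alpha\alpha}$. The set of rays is compact, so
the maximum tends to this value. Hence $\lambda_{\min}$ takes every value
between zero and $(n_\beta p+n_\gamma q)/(n_\alpha|m_{\alpha\alpha}|)$, as
required.

\medskip\noindent{\it The complete region.}
If the Majorana phase and the weights $\lambda_3\ge\lambda_2\ge\lambda>0$ are
left free, the allowed matrices are exactly those with
\begin{equation}
\Delta u_1=0,\qquad \Delta\succeq\lambda D,\qquad\Delta\succeq-\lambda D,
\qquad D\equiv m_3u_3u_3^\dagger-m_2u_2u_2^\dagger .
\label{lmi}
\end{equation}
The proof amounts to eliminating the Majorana phase from the reconstruction
formulae of Ref.~\cite{ibarra}. Define the $2\times2$ matrix
$\hat\Delta_{kl}=u_k^\dagger\Delta u_l/\sqrt{m_km_l}$ for $k,l=2,3$, so that
$\hat D={\rm diag}(-1,1)$. Up to signs,
$x_j=\sum_kR_{jk}\sqrt{m_k}\,u_k$, where $R$ is a rotation by a complex
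angle $\theta+i\omega$. At LL order this gives
\begin{equation}
\det\hat\Delta=\lambda_2\lambda_3,\quad
\hat\Delta_{33}-\hat\Delta_{22}=(\lambda_3-\lambda_2)\cos2\theta,\quad
{\rm tr}\,\hat\Delta=(\lambda_2+\lambda_3)\cosh2\omega .
\label{inv}
\end{equation}
These three numbers fix $\hat\Delta$ up to the phase of $\hat\Delta_{23}$,
which the Majorana phase adjusts freely. For any real $s$,
\begin{equation}
\det(\hat\Delta-s\hat D)=\det\hat\Delta
+s(\hat\Delta_{33}-\hat\Delta_{22})-s^2 .
\label{pencil}
\end{equation}
At $s=\pm\lambda_2$ this equals
$\lambda_2(\lambda_3-\lambda_2)(1\pm\cos2\theta)\ge0$, and the trace is
positive. Thus $\Delta_0\succeq\pm\lambda_2D$, which implies
Eq.~(\ref{lmi}). By Eq.~(\ref{lower}) it also holds with full running.

Conversely, assume Eq.~(\ref{lmi}) and put
$d=|\hat\Delta_{33}-\hat\Delta_{22}|$. Define the weights by
\begin{equation}
\lambda_3-\lambda_2=d,\qquad\lambda_2\lambda_3=\det\hat\Delta .
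\label{choice}
\end{equation}
Eq.~(\ref{pencil}) gives $\det\hat\Delta\ge\lambda(\lambda+d)$, so
$\lambda_2\ge\lambda$. Also
$({\rm tr}\,\hat\Delta)^2=(\lambda_2+\lambda_3)^2+4|\hat\Delta_{23}|^2$.
Eqs.~(\ref{inv}) can therefore be solved for $\theta$ and $\omega$, which
completes the proof.

\medskip\noindent{\it Dependence on $M_3$.}
The Hermitian matrix $n_\alpha\Delta_{\alpha\beta}n_\beta$ has zero row sums.
Its $e\mu$, $\mu\tau$ and $\tau e$ entries thus have a common imaginary part
$J$; call their real parts $-c_{\alpha\beta}$. Its principal $e\mu$ minor is
\[
c_{e\mu}c_{\mu\tau}+c_{\mu\tau}c_{\tau e}+c_{\tau e}c_{e\mu}-J^2
=(n_en_\mu n_\tau)^2\,{\det}_\perp\Delta ,
\]
because the adjugate of $\Delta$ is $nn^\dagger\det_\perp\Delta$.
Eq.~(\ref{lower}) gives $\det_\perp\Delta\ge\lambda_2\lambda_3m_2m_3$.
Hence, with full running,
\begin{equation}
n_e|\Delta_{e\mu}\Delta_{e\tau}|+n_\mu|\Delta_{e\mu}\Delta_{\mu\tau}|
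+n_\tau|\Delta_{e\tau}\Delta_{\mu\tau}|
\ge n_en_\mu n_\tau\,\lambda_2\lambda_3\,m_2m_3 .
\label{product}
\end{equation}
At LL order this is an equality whenever $\Delta_{e\mu}=0$.

For normal ordering such a zero exists for {\it every} $M_2$, $M_3$ and
$\delta$. The principal $e\mu$ minor of $\Delta-sD$ is $n_\tau^2m_2m_3$ times
Eq.~(\ref{pencil}). For $\Delta_{e\mu}=0$, Eqs.~(\ref{choice}) therefore read
\[
\Delta_{ee}\Delta_{\mu\mu}=n_\tau^2m_2m_3\lambda_2\lambda_3,\qquad
|\Delta_{ee}D_{\mu\mu}+\Delta_{\mu\mu}D_{ee}|
=n_\tau^2m_2m_3(\lambda_3-\lambda_2).
\]
They always have a positive solution, since $D_{ee}=-1.5$~meV and
$D_{\mu\mu}>19$~meV have opposite signs. The minima seen in
Ref.~\cite{cepr} can thus be made exact for any heavy spectrum, and the band
of Ref.~\cite{raidal} implies no lower bound on $\Delta_{e\mu}$ alone. As an
example take $\delta=\pi$, $M_2=10^{14}$~GeV and $M_3=10^{15}$~GeV, so that
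$\lambda_3/\lambda_2=5.65$. A solution is
$(\Delta_{ee},\Delta_{\mu\mu})=(25.0,\,21.7)\,\lambda_2$~meV. It lies only
13\% above the phase-independent bound from Eq.~(\ref{half}), for which
$|m_{\mu\mu}|=19.2$~meV.

A zero of $\Delta_{e\mu}$ is not a zero of the decay rate, which also
receives a double insertion~\cite{ehrs,is1}. For these masses, with
$m_S=1$~TeV and $\eta=3m_S^2$, Eq.~(\ref{product}) gives
$|\Delta_{e\tau}\Delta_{\mu\tau}|/m_S^2\ge280$~GeV$^2$. For comparison, the
present $\mu\to e\gamma$ limit corresponds to
$|\Delta_{e\mu}|\simeq720$~GeV$^2$ at $\tan\beta=10$. Single and double
insertions can interfere, so we do not claim a bound on this rate alone.

\medskip\noindent{\it The largest reheating temperature which forces LFV.}
Finally let $\mt$ be arbitrary, and suppose that at LL order $\Delta$ is
diagonal, $\Delta=\lambda_1b$ with $b={\rm diag}(b_e,b_\mu,b_\tau)$. Then
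$bn=c\,x_1$ and $n^\dagger bn=c^2$, so
$\sum_\alpha|n_\alpha|^2b_\alpha(b_\alpha-\mt)=0$. This has the form of
Eq.~(\ref{moment}), now in the flavour basis. Let $B$ be the second smallest
$b_\alpha$. If $\mt<B$, the argument leading to Eq.~(\ref{angle}) places $n$
within an angle $\arcsin[\mt/(2B-\mt)]$ of a flavour axis. But $n$ is also
close to $u_1$. For $\mt<\min(m_2,B)$ we must therefore have
\begin{equation}
\arcsin\frac{\mt}{2m_2-\mt}+\arcsin\frac{\mt}{2B-\mt}
\ge\arccos\max_\alpha|U_{\alpha1}| .
\label{threshold}
\end{equation}
To bound $B$, note that $\lambda_i\ge\lambda_1$ implies
$w^\dagger bw\ge\sum_i|w^\dagger x_i|^2\ge|w^\dagger m\bar w|$ for all $w$.

For normal ordering suppose $\mt\le5$~meV. Then $m_1\le5$~meV and
$8.66\le m_2/{\rm meV}\le10$. For $\alpha=\mu,\tau$ we get
$b_\alpha\ge m_3|U_{\alpha3}|^2-m_2(1-|U_{\alpha3}|^2)>17.5$~meV, and so
$B>17.5$~meV. The left side of Eq.~(\ref{threshold}) is then below
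$24.0^\circ+9.6^\circ$, while the right side exceeds $34.6^\circ$, a
contradiction.

For inverted ordering suppose $\mt\le12$~meV. Then $m_2>49.2$~meV and
$b_e\ge|m_{ee}|>17.9$~meV. The vector $w=(0,c_{23},-s_{23})^T$, in the
standard parametrization, gives
$\max(b_\mu,b_\tau)\ge m_2\cos2\theta_{12}>18.8$~meV. Hence $B>17.9$~meV. The
left side is below $8.0^\circ+30.3^\circ$ and the right side exceeds
$43.9^\circ$. The three LFV entries can thus vanish together only if
\begin{equation}
\mt>5~{\rm meV}\quad\mbox{(normal)},\qquad
\mt>12~{\rm meV}\quad\mbox{(inverted)} .
\label{five}
\end{equation}

The first number is within a factor $1.7$ of the best possible. Take
$\delta=\pi$, $m_1=2.5$~meV and CP parities $(+,+,-)$, so that
\[
m=\begin{pmatrix}3.295&7.677&3.814\\7.677&-18.799&-27.852\\
3.814&-27.852&-23.045\end{pmatrix}{\rm meV}.
\]
Put $w=(1,\,0.15,\,-0.0015)^T$ and $b_\alpha=(mw)_\alpha/w_\alpha$. Then
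$mw=(4.441,\,4.899,\,-0.329)^T$~meV and
$b={\rm diag}(4.44,\,32.7,\,219)$~meV. The matrix $b-m$ annihilates $w$ and
has a positive definite $\mu\tau$ block, so it is positive semidefinite of
rank two. The leading principal minors of $(b+m)/$meV are $7.7$, $48$ and
$1.6\times10^3$, so $b+m$ is positive definite. The largest singular value of
$b^{-1/2}mb^{-1/2}$ is therefore simple and equal to one, with vector
$v_1\propto b^{1/2}w$. Eq.~(\ref{recon}) gives a model with diagonal
$\Delta=\lambda_1b$ and
\begin{equation}
\mt=\frac{|mw|^2}{w^Tmw}=8.47~{\rm meV}.
\end{equation}
Its other weights exceed $\lambda_1$ and obey
$\lambda_2\lambda_3/\lambda_1^2=\det b/|\det m|\simeq28$. For
$M_1=2\times10^{13}$~GeV the weight at $M_X/e$ is $53\lambda_1$, so both
heavier masses lie in the assumed range. By Eq.~(\ref{trh}), the lowest
nominal reheating temperature compatible with vanishing LFV lies between
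$2.5\,M_1$ and $3.3\,M_1$.

\section{Conclusions}

We have replaced the scan-based LFV predictions of direct sneutrino
leptogenesis by inequalities which hold over the whole seesaw parameter
space. {\it First}, the condition $\TR<M_1$ forces slepton flavour violation
of a size set by $M_2$ and the oscillation data, Eq.~(\ref{main}), with no
assumption about hierarchies or cancellations. The inequality extends to the
full one-loop running of the neutrino couplings, for universal soft terms
with positive $\Sigma$. {\it Secondly}, for $\TR\ll M_1$ it is optimal, and
the complete allowed region is Eq.~(\ref{lmi}). For normal ordering the
$\mu$--$e$ entry alone can vanish for any heavy spectrum, but the product of
the two $\tau$ entries is then bounded below by Eq.~(\ref{product}).
{\it Thirdly}, at LL order and for normal ordering, the smallest washout mass
compatible with vanishing LFV lies between 5 and 8.5~meV. A three-singlet
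seesaw without LFV must therefore have strong $N_1$ washout, whatever drove
inflation.

\end{document}
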